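\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{mainapp}{Main Application}
\newtheorem*{maincor}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\bN}{\mathbf N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\rH}{\widetilde H}
\newcommand{\low}{\mathrm{low}}
\newcommand{\dten}{\delta_{\mathrm{ten}}}
\newcommand{\dsym}{\delta_{\mathrm{sym}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
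\DeclareMathOperator{\hgt}{ht}

\title{The homology of fixed point sheaves on spherical buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An irreducible representation of a Chevalley group defines a sheaf on its building. For every Lie type and every highest weight we find the exact degree in which the reduced homology of this sheaf begins, over fields of characteristic zero and over finite fields of large characteristic. Over number fields it is always the top degree, so that Lusztig's vanishing theorem for the natural module of $GL_n$ holds for all representations of all Chevalley groups. Over finite fields there is usually homology in intermediate degrees, and we compute the first homology group.
\end{abstract}

\section*{Introduction}

The subject of this paper is the homology of a spherical building with coefficients in a sheaf that comes from a representation. Let $G$ be the group of $k$-points of a simply connected semisimple Chevalley group of rank $r$. Its building $\Delta$ has dimension $r-1$, and has a simplex for each proper parabolic subgroup $P$. Let $V=V(\lambda)$ be the irreducible representation over $k$ of highest weight $\lambda$. The \emph{fixed point sheaf} $F_V$ assigns to $P$ the subspace of $V$ fixed by the unipotent radical of $P$. Augmenting its chain complex by $V$ gives the reduced homology $\rH_*(\Delta;F_V)$.

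If $V$ is trivial, this homology is concentrated in the top degree by the Solomon--Tits theorem. Lusztig \cite[Theorem 1.12]{Lu} proved the same for the natural module of $GL_n$, and built his discrete series from the top homology. Ronan and Smith \cite{RS} introduced $F_V$ in general and began the study of its homology. Everitt and Turner \cite{ET1} extended Lusztig's theorem to all hyperplane arrangements. They also pointed to sheaves on buildings as a setting in which such vanishing can fail. We determine when it fails, and by how much.

The answer is in terms of tensor products of complex representations. For a set $J$ of nodes of the Dynkin diagram, let $\g_J$ be the corresponding semisimple subalgebra of the Lie algebra $\g$, and let $V_J$ be its irreducible module of highest weight $\lambda$. Call an irreducible $\g_J$-module \emph{deep} if its highest weight is $\lambda-\sum_{j\in J}c_j\alpha_j$ with every $c_j$ a positive integer. Put
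\begin{align*}
\dten&=\max\{\,|J|-b:\ \g_J^{\otimes b}\otimes V_J\text{ has a deep constituent}\,\},\\
\dsym&=\max\{\,|J|-2b:\ S^b\g_J\otimes V_J\text{ has a deep constituent}\,\}.
\end{align*}
We allow $J=\varnothing$ and $b=0$, so both numbers are non-negative.

\begin{mainthm}
The least $i$ with $\rH_i(\Delta;F_V)\neq0$ is $r-1-\delta$, where
\begin{enumerate}
\item $\delta=0$ if $k$ is algebraic over $\Q$;
\item $\delta=\dten$ if $k$ has characteristic $0$ and transcendence degree at least $r$;
\item $\delta=\dsym$ if $k$ is finite of characteristic $p\geq p_0$.
\end{enumerate}
The constant $p_0$ depends only on the root system and on $\lambda$.
\end{mainthm}

Over a number field, then, Lusztig's theorem is true in all types and for all highest weights. Part 2 covers $\mathbb R$, $\C$ and the $p$-adic fields. For the remaining fields of characteristic zero we express $\delta$ by Lie algebra homology and show that $\delta\leq\dten$. We do not make $p_0$ explicit, and we prove nothing for $p<p_0$.

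For the groups that Lusztig considered the formula becomes very simple.

\begin{mainapp}
Let $G=SL_n(\F_q)$ with $p\geq p_0$. Let $\lambda=\sum\lambda_j\omega_j\neq0$, and let $u\leq v$ be the first and last indices with $\lambda_j\neq0$. Then the reduced homology of $F_V$ begins in degree $n-1-\max(1,v-u)$. It is concentrated in the top degree if and only if $v-u\leq1$.
\end{mainapp}

We also identify intermediate homology groups as $G$-modules. The simplest case is the following.

\begin{maincor}
Let $k$ be finite with $p\geq p_0$, and let $r\geq3$. Then
\[
H_1(\Delta;F_V)\cong\bigoplus_\beta V(\lambda-\beta),
\]
where $\beta$ runs over the positive roots that involve every simple root and for which no $\beta-(\lambda_j+1)\alpha_j$ is a root.
\end{maincor}

Earlier work on $F_V$ has mostly concerned degree zero. Ronan and Smith \cite{RS} found $H_0$ for minuscule weights. Smith and V\"olklein \cite{SV,Vo} treated the adjoint module, and discovered that the answer depends on the derivations of $k$; see also \cite{CGP}. In higher degrees, Dupont \cite{Du} extended Lusztig's theorem to the exterior powers of the natural sheaf (see also \cite{MZ,ET2}), but these are in general not fixed point sheaves. Analogous complexes are known to have homology in one degree for complex representations of finite groups of Lie type \cite{DL}, and for locally analytic representations of $p$-adic groups \cite[Theorem 4.2]{OS}. We know of no earlier determination of the vanishing range of $F_V$ for general $\lambda$.

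Section \ref{s:build} sets up a deletion-restriction sequence in the spirit of \cite{ET1}, in which all the vertices of one type are deleted at once. Section \ref{s:unip} proves a fixed vector theorem for abstract representations of unipotent groups. It lets us detect homology of the building in the homology of a maximal unipotent subgroup $N$. Section \ref{s:lie} solves the corresponding problem for current Lie algebras. Section \ref{s:finite} computes the low degree cohomology of $N$ over a finite field in terms of a current algebra with an odd variable. The Main Theorem is proved in Section \ref{s:main}, and the applications are in Section \ref{s:app}.

\section{Buildings}\label{s:build}

In \S\S\ref{ss:basics}--\ref{ss:bruhat} we describe the chain complex of $F_V$ and cut it into pieces. In \S\ref{ss:weights} we define the number that will turn out to be $\delta$.

\subsection{Basics}\label{ss:basics}

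Throughout, $k$ has characteristic zero or is finite of characteristic $p\geq p_0$. We enlarge $p_0$ finitely many times, in a way that depends only on the root system and $\lambda$. To begin with, it exceeds $3$ and the heights of all roots, and the Weyl modules $V(\mu)$ with $\mu\leq\lambda$ are restricted and irreducible.

Let $\mathbf T$ be a split maximal torus and $\alpha_j$ ($j\in I$) the simple roots. Let $W$ be the Weyl group, with longest element $w_0$. Write $U$ and $N=\bN(k)$ for the groups generated by the positive and by the negative root groups. For $K\subseteq I$ let $P_K\supseteq U$ be the standard parabolic subgroup, so that $P_I=G$, and put $N_K=N\cap P_K$. Thus $N_j=N_{\{j\}}$ is the root group of $-\alpha_j$. Gothic letters denote Lie algebras.

The \emph{support} $s(\nu)$ of a weight $\nu\leq\lambda$ is the set of $j$ for which $\alpha_j$ occurs in $\lambda-\nu$. We call $\nu$ \emph{full} if $s(\nu)=I$. The stalk $F_V(P_K)=V_K$ is the sum of the weight spaces $V_\nu$ with $s(\nu)\subseteq K$; see \cite{Sm} for finite $k$.

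In the language of \cite{ET1}, $F_V$ is a sheaf on the poset of parabolic subgroups under reverse inclusion, whose minimum is $G$. This is the face poset of $\Delta$, so homology can be computed with simplicial chains. Thus $\rH_{i-1}(\Delta;F_V)=H_i(C)$, where
\[
C_i=\bigoplus_{|I\setminus K|=i}kG\otimes_{kP_K}V_K .
\]
The differential is the signed sum of the natural maps from the term $K$ to the terms $K\cup\{j\}$.

\subsection{Deletion and restriction}\label{ss:delres}

For $J\subseteq I$ define a complex $D^J$ of $N_J$-modules in the same way, with
\[
D^J_i=\bigoplus_{K\subseteq J,\ |J\setminus K|=i}kN_J\otimes_{kN_K}V_K .
\]
Then $D=D^I$ is the subcomplex of $C$ carried by the chambers opposite a fixed chamber; this geometry is studied in \cite{Ab}. Moreover $D^J$ is the complex $D$ for the Chevalley group of type $J$ and the module $V_J$. So what we prove for $D$ holds for each $D^J$.

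Fix $j\in J$. The terms with $j\in K$ form a subcomplex $D^J_{(j)}$, the \emph{deletion} of the vertices of type $j$. The quotient comes from the \emph{restriction} of the sheaf to the links of those vertices:
\begin{equation}\label{eq:delres}
0\to D^J_{(j)}\to D^J\to kN_J\otimes_{kN_{J\setminus j}}D^{J\setminus j}[1]\to0 .
\end{equation}
Here $[1]$ raises degrees by one. Call the pair $(J,i)$ \emph{initial} for $D$ if neither $D^J$ nor any $D^{J\setminus j}$ has homology in degrees less than $i$. The long exact sequence of \eqref{eq:delres} gives:

\begin{lemma}\label{l:delres}
If $(J,i)$ is initial, then $H_i(D^J)$ is a quotient of $H_i(D^J_{(j)})$ for every $j\in J$.
\end{lemma}

\subsection{The Bruhat filtration}\label{ss:bruhat}

For $w\in W$ let $J_w=\{j:w\alpha_j>0\}$. The element $w$ is the shortest in its coset $wW_K$ exactly when $K\subseteq J_w$. By the Bruhat decomposition, $C$ is the direct sum of the $N$-modules
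\[
C(w,K)=kN\otimes_{k[N\cap{}^wP_K]}wV_K\qquad(w\in W,\ K\subseteq J_w).
\]

\begin{lemma}\label{l:bruhat}
The summands with $\ell(w)\leq\ell$ form a subcomplex $C^{\leq\ell}$, and $C^{\leq0}=D$. The quotient $C^{\leq\ell}/C^{\leq\ell-1}$ is the direct sum, over $\ell(w)=\ell$, of the complexes
\[
C(w)=kN\otimes_{k[N\cap{}^wP_J]}wD^J\,[r-|J|],\qquad J=J_w .
\]
Here $N\cap{}^wP_J$ acts through its quotient ${}^wN_J$.
\end{lemma}

\begin{proof}
The $j$-th component of the differential sends $C(w,K)$ to $C(w,K\cup j)$ if $j\in J_w$, and otherwise to a summand with shorter $w$. Let $J=J_w$. As $w$ preserves the signs of the roots of $\g_J$, we have $N\cap{}^wP_K=R_w\rtimes{}^wN_K$ for all $K\subseteq J$, where $R_w$ is the intersection of $N$ with the unipotent radical of ${}^wP_J$. The group $R_w$ acts trivially on $wV_J$. The formula follows from transitivity of induction.
\end{proof}

\subsection{Weights}\label{ss:weights}

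Let $T_0$ be the group of points of $\mathbf T$ over the prime field. Let $H$ be a subgroup of $N$ or $U$ that is a product of root groups, and let $Y$ be a finite dimensional rational representation of $\mathbf TH$.

In characteristic zero there is a natural isomorphism
\begin{equation}\label{eq:pickel}
H_*(H;Y)\cong H_*(\mathfrak h\otimes_kA;Y),\qquad A=k\otimes_\Q k,
\end{equation}
where $\mathfrak h\otimes A$ acts through the multiplication $A\to k$. Indeed, a finitely generated torsion-free nilpotent group and its rational Lie algebra have the same homology with unipotent coefficients \cite{Pi}. Passing to the direct limit gives the homology of $\mathfrak h$ as a Lie algebra over $\Q$, and this is the right side of \eqref{eq:pickel}.

In all cases $H_i(H;Y)$ is a sum of weight spaces for $T_0$, and
\begin{equation}\label{eq:wts}
\parbox{0.8\textwidth}{each weight of $H_i(H;Y)$ is a weight of $Y$ plus at most $i$ roots of $H$, with at least one root if $i>0$.}
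\end{equation}
In characteristic zero this follows from \eqref{eq:pickel}. For finite $k$, filter $Y$ by trivial $H$-modules and $H$ by root groups, and use the homology of an elementary abelian $p$-group. We only need degrees $i\leq r+1$, and modules $Y$ whose weights are bounded independently of $k$. For large $p_0$ the weights that occur are therefore determined by their restrictions to $T_0$, and we regard them as weights of $\mathbf T$.

\begin{lemma}\label{l:support}
For $i\leq r$, the hyperhomology $H_i(N_J;D^J)$ is the sum of the weight spaces $H_i(N;V)_\nu$ with $s(\nu)=J$.
\end{lemma}

\begin{proof}
For $K\subseteq I$ write $N=R\rtimes N_K$, with $R$ the product of the remaining root groups. By \eqref{eq:wts}, the part of $H_*(R;V)$ with support in $K$ is $V_K$, in degree $0$. So the Hochschild--Serre spectral sequence identifies $H_i(N_K;V_K)$ with the part of $H_i(N;V)$ with support in $K$.

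By Shapiro's lemma, the rows of the hyperhomology spectral sequence are the complexes $\bigoplus_{K\subseteq J}H_i(N_K;V_K)$. In weight $\nu$ such a row has one copy of $H_i(N;V)_\nu$ for each $K$ with $s(\nu)\subseteq K\subseteq J$. It is exact unless $s(\nu)=J$.
\end{proof}

Define the \emph{defect} of $V$ over $k$ to be
\[
\delta(k)=\max\{\,|s(\nu)|-i:\ H_i(N;V)_\nu\neq0,\ i\leq r\,\}.
\]
Taking $i=0$ and $\nu=\lambda$ shows that $\delta(k)\geq0$.

\section{Modules over unipotent groups}\label{s:unip}

We want to recover the vanishing of $H_*(D)$ from that of $H_*(N;D)$. Over a finite field this is Nakayama's lemma for the $p$-group $N$. In characteristic zero a non-zero $N$-module may have no coinvariants. In \S\ref{ss:fixed} we prove a fixed vector theorem, and in \S\ref{ss:nak} we combine it with deletion-restriction to overcome this.

\subsection{Fixed vectors}\label{ss:fixed}

Here $k$ has characteristic zero, and modules are arbitrary representations of abstract groups. We use the following observation several times. If a module is a sum of submodules $Y_a$, or has a finite filtration with factors $Y_a$, then every non-zero subquotient contains a non-zero submodule that is a subquotient of a single $Y_a$. (Take the first partial sum, or step of the filtration, that meets the subquotient non-trivially.)

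\begin{lemma}\label{l:subq}
Let $H$ be a subgroup of a nilpotent group $\Gamma$, and let $Y$ be a $\Gamma$-module generated by $Y^H$. Then $M^H\neq0$ for every non-zero subquotient $M$ of $Y$.
\end{lemma}

\begin{proof}
Use induction on the length of a subnormal series from $H$ to $\Gamma$. The case $H=\Gamma$ is clear. Let $\Gamma'$ be the penultimate term and $Y'=k\Gamma'\cdot Y^H$. As a $\Gamma'$-module, $Y$ is the sum of the $gY'$ for $g\in\Gamma$. So some non-zero $\Gamma'$-submodule $M'\subseteq M$ is a subquotient of some $gY'$. Then $g^{-1}M'$ is a subquotient of $Y'$, and induction applies.
\end{proof}

Call a subgroup of $N$ \emph{connected} if it is the exponential of a $k$-subalgebra of $\n$. Connected subgroups are divisible, so they act trivially on finite sets. By the Mal'cev correspondence, two connected subgroups generate a connected subgroup.

\begin{theorem}\label{t:fixed}
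Let $M$ be a non-zero $N$-module. Suppose that for every $j\in I$, every non-zero submodule of $M$ contains a non-zero vector fixed by $N_j$. Then $M^N\neq0$.
\end{theorem}

\begin{proof}
Choose a connected subgroup $H$ of largest dimension with $M^H\neq0$. By maximality, a connected subgroup that fixes a non-zero vector of $gM^H$ is contained in ${}^gH$. Let $L_1$ be the normaliser of $H$ in $N$, and $L_{i+1}$ the normaliser of $L_i$. Put $M_i=kL_i\cdot M^H$. We claim that
\begin{equation}\label{eq:direct}
M_i=\bigoplus_{g\in L_i/L_1}gM^H .
\end{equation}

First note a consequence of \eqref{eq:direct}. Suppose that a connected subgroup $H'\leq L_i$ fixes a non-zero vector of $M_i$. It permutes the finitely many non-zero components of that vector, and so fixes each of them. Hence
\begin{equation}\label{eq:conj}
H'\leq{}^hH\quad\text{for some }h\in L_i .
\end{equation}

The claim is clear for $i=1$. Assume it for $i$. We must show that the sum of the $L_i$-modules $gM_i$, for $g\in L_{i+1}/L_i$, is direct. If it is not, then after translating we find
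\[
X=M_i\cap(g_1M_i+\dots+g_nM_i)\neq0\qquad\text{with all }g_a\in L_{i+1}\setminus L_i .
\]
Some non-zero $L_i$-submodule of $X$ is a subquotient of one $g_aM_i$. That module is generated by vectors fixed by ${}^{g_a}H\leq L_i$. By Lemma \ref{l:subq}, ${}^{g_a}H$ fixes a non-zero vector of $X\subseteq M_i$. Now \eqref{eq:conj} and equality of dimensions give ${}^{g_a}H={}^hH$ with $h\in L_i$. So $g_a\in hL_1\subseteq L_i$, a contradiction. This proves the claim.

As $N$ is nilpotent, $L_i=N$ for large $i$. Then $M_i$ is a non-zero $N$-submodule, and \eqref{eq:conj} shows that $H$ contains a conjugate of each $N_j$. The $N_j$ generate $N$, so $H[N,N]=N$. Hence $H=N$.
\end{proof}

\subsection{A Nakayama lemma}\label{ss:nak}

We allow finite fields again. The second half of the next proof uses finitely generated subgroups together with a contracting torus element. These tools are also applied to abstract modules over unipotent groups by Putman and Snowden \cite{PS}.

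\begin{proposition}\label{p:nak}
If $(J,i)$ is initial for $D$ and $H_i(N_J;D^J)=0$, then $H_i(D^J)=0$.
\end{proposition}

\begin{proof}
We may take $J=I$. Put $M=H_i(D)$, so that $H_i(N;D)$ is the space of coinvariants $M_N$. If $k$ is finite, then $M_N=0$ implies $M=0$. Let $k$ have characteristic zero, and suppose $M\neq0$.

\emph{The module $M$ is locally unipotent.} If $j\in K$, then $kN\otimes_{kN_K}V_K$ has a finite filtration with factors $k[N/N_K]$, and these are generated by $N_j$-fixed vectors. By Lemmas \ref{l:delres} and \ref{l:subq}, every non-zero subquotient of $M$ has non-zero $N_j$-fixed vectors for each $j$. By Theorem \ref{t:fixed}, every non-zero quotient of $M$ has non-zero $N$-fixed vectors.

Let $M'\subseteq M$ be the submodule of vectors that, for every finitely generated $\Gamma\leq N$, are killed by a power of the augmentation ideal $\fa\subset k\Gamma$. Since $\fa$ is a finitely generated left ideal, a vector that is $N$-fixed modulo $M'$ lies in $M'$. Hence $M'=M$.

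\emph{The module $M$ is graded.} Choose $t\in T_0$ with $\alpha_j(t)=1/4$ for all $j$, and let $\tau=\lambda(t)^{-1}t$ act on $D$. If $x$ lies in the root group of $-\beta$, then
\begin{equation}\label{eq:contract}
txt^{-1}=x^{4^{\hgt\beta}} .
\end{equation}
Given a cycle $z\in D_i$, choose a group $\Gamma$ generated by finitely many root elements such that $z$ lies in $Y=k\Gamma\cdot\bigoplus_K(1\otimes V_K)\subseteq D_i$. Let $Z\subseteq Y$ be the submodule of cycles. By \eqref{eq:contract}, $\tau$ preserves $Z$ and each $\fa^nY$. Its eigenvalues on the finite dimensional space $Y/\fa^nY$ have the form $4^a$ with $a\geq0$, because this is so on $\fa/\fa^2$ and on $V$.

The ring $k\Gamma$ is Noetherian, and $\fa$ has the Artin--Rees property because it has a centralising sequence of generators \cite[\S\S1.5, 4.2]{MR}. So $Z$ is finitely generated, its image in $M$ is killed by some $\fa^c$, and $Z\cap\fa^nY\subseteq\fa^cZ$ for some $n$. The image of $Z$ is therefore a $\tau$-equivariant subquotient of $Y/\fa^nY$. It follows that $M=\bigoplus_{a\geq0}M^{(a)}$, where $M^{(a)}$ is the generalised $4^a$-eigenspace of $\tau$.

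For a root element $x$, the operator $\log x$ is defined on $M$ and strictly raises $a$, by \eqref{eq:contract}. The first non-zero $M^{(a)}$ is thus a quotient of $M$ on which $N$ acts trivially. So $M_N\neq0$.
\end{proof}

\begin{corollary}\label{c:vanish}
For every $J$ we have $H_i(D^J)=0$ when $i<|J|-\delta(k)$. The complexes $C^{\leq\ell}$ and $C$ have no homology in degrees less than $r-\delta(k)$.
\end{corollary}

\begin{proof}
Use induction on $|J|$ and then on $i$. If $i<|J|-\delta(k)$, then $(J,i)$ is initial by induction, and $H_i(N_J;D^J)=0$ by Lemma \ref{l:support}. So Proposition \ref{p:nak} applies. The second statement follows from Lemma \ref{l:bruhat}.
\end{proof}

\section{Current algebras}\label{s:lie}

In \S\ref{ss:E} we copy the complex $D$ for Lie algebras. The advantage of the copy is that all of $\g$ acts on it. In \S\ref{ss:defect} we use this action to compute the defect.

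\subsection{The Lie algebra complex}\label{ss:E}

In this section the ground field $\K$ has characteristic zero. Let $A=\K\oplus\m$ be an augmented algebra of one of two kinds:
\begin{itemize}
\item a commutative algebra, placed in degree $0$;
\item the exterior algebra $\K[\epsilon]$ on one generator of homological degree $1$.
\end{itemize}
Write $\g_A=\g\otimes A$, and likewise for subalgebras. A $\g$-module is a $\g_A$-module through the augmentation. In the second case $\g_A$ is a graded Lie algebra, the usual sign rule applies, and degree always means total degree. For an $\n$-module $Y$, the Chevalley--Eilenberg complex then gives
\begin{equation}\label{eq:super}
H^i(\n_{\K[\epsilon]};Y)=\bigoplus_{a+2b=i}H^a(\n;Y\otimes S^b\n^*).
\end{equation}

Let $E^J$ be the complex with terms $\cU(\n_{J,A})\otimes_{\cU(\n_{K,A})}V_K$ for $K\subseteq J$, shifted up by $|J\setminus K|$, where $\cU$ denotes the enveloping algebra. By the Poincar\'e--Birkhoff--Witt theorem, the terms of $E=E^I$ are the $\g_A$-modules $\cU(\g_A)\otimes_{\cU(\p_{K,A})}V_K$.

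Define initial pairs for $E$ as before. Lemma \ref{l:delres} holds for $E$, because induction is exact and does not lower degrees. Lemma \ref{l:support} holds in all degrees, because the chain complexes of $(\n_{K,A},V_K)$ and $(\n_A,V)$ coincide in the weights supported in $K$. All weights are $\leq\lambda$, and the maximal weights of a module survive in its coinvariants. Hence $H_*(E^J)$ and $H_*(\n_{J,A};E^J)$ begin in the same degree, and we may define
\[
\delta_A=\max\{\,|s(\nu)|-i:H_i(\n_A;V)_\nu\neq0\,\}=\max\{\,|J|-i:H_i(E^J)\neq0\,\}.
\]

\begin{lemma}\label{l:int}
If $(I,i)$ is initial for $E$, then $H_i(E)$ is a direct sum of deep irreducible $\g$-modules of finite dimension.
\end{lemma}

\begin{proof}
The Chevalley generator $f_j$ is locally nilpotent on each term with $j\in K$. By Lemma \ref{l:delres} it is locally nilpotent on $H_i(E)$. So is $e_j$, as the weights are bounded above. Thus $H_i(E)$ is integrable, and is a sum of finite dimensional irreducible modules. If $j\notin s(\nu)$, then the map from the term $K$ to the term $K\cup j$ is bijective in weight $\nu$ for every $K\not\ni j$. So $E$ is acyclic in that weight, and all weights of $H_i(E)$ are full.
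\end{proof}

Let $\Lambda_c$ be the space of Chevalley--Eilenberg chains of $\g\otimes\m$ of degree $c$. For $A$ of the first kind, $\Lambda_c=\Lambda^c(\g\otimes\m)$. For $A=\K[\epsilon]$, we have $\Lambda_{2b}=S^b\g$ and $\Lambda_{2b+1}=0$. We take $\Ext$ in the derived category of $\g_A$-modules that are sums of weight spaces, so that it is Lie algebra cohomology relative to $\ft$.

\begin{lemma}\label{l:ext}
Suppose that $\Lambda_c\otimes V$ has no deep constituent for $c<n$. Let $Y$ be a $\g_A$-module in degree $0$ that is a sum of deep finite dimensional $\g$-modules. Then $\Ext^*(E,Y)\cong\Ext^*(V,Y)$. These groups vanish in degrees less than $n$, and in degree $n$ they consist of the cocycles in $\Hom_\g(\Lambda_n\otimes V,Y)$.
\end{lemma}

\begin{proof}
The term $K$ of $E$ contributes $H^*(\p_{K,A},\ft;\Hom(V_K,Y))$. Suppose $j\notin K$. Every weight of $Y$ is full, and $\alpha_j$ has non-negative coefficient in every weight of $\p_K$. So there are no cochains of weight zero. Only the term $K=I$, which is $V$, remains.

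Resolve $V$ by the modules $\cU(\g_A)\otimes_{\cU(\g)}(\Lambda_c\otimes V)$. This gives a spectral sequence converging to $\Ext^*(V,Y)$, with first page $\Hom_\g(\Lambda_c\otimes V,Y)\otimes H^a(\g,\ft)$. The columns $c<n$ vanish, and the result follows.
\end{proof}

\subsection{The defect}\label{ss:defect}

\begin{theorem}\label{t:lie}
\begin{enumerate}
\item There is a dominant weight $\mu$ with $H_i(\n_A;V)_\mu\neq0$ for $i=|s(\mu)|-\delta_A$.
\item If $A=\K[\epsilon]$, then $\delta_A=\dsym$.
\item If $A$ is in degree $0$, then $\delta_A\leq\dten$, with equality when $\dim\m/\m^2\geq r$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $J$ minimal such that $M=H_i(E^J)\neq0$ for $i=|J|-\delta_A$. Then $(J,i)$ is initial. By Lemma \ref{l:int} for $\g_J$, the module $M$ is a sum of deep modules. A maximal weight $\mu$ of $M$ has support $J$ and occurs in $H_i(\n_A;V)$. It is dominant for $\g_J$. For $j\notin J$ we have $\langle\mu,\alpha_j^\vee\rangle\geq\langle\lambda,\alpha_j^\vee\rangle\geq0$. This proves part 1.

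Since $\Ext^i(E^J,M)$ is the endomorphism ring of $M$, it is non-zero. By Lemma \ref{l:ext} for $\g_J$, some $\Lambda_c\otimes V_J$ with $c\leq i$ has a deep constituent. In part 3, $\Lambda_c$ is a quotient of a sum of copies of $\g_J^{\otimes c}$. This gives the upper bounds for $\delta_A$ in parts 2 and 3.

For the lower bounds, let $(J,b)$ attain the maximum defining $\dsym$ or $\dten$, and let $Y$ be a corresponding deep constituent. Put $n=2b$ in the first case and $n=b$ in the second. Then $n\leq r$, and the hypothesis of Lemma \ref{l:ext} holds for $\g_J$ because the maximum is attained. In the first case every map $\Lambda_n\otimes V_J\to Y$ of $\g_J$-modules is a cocycle. In the second, so is every such map that factors through $\Lambda^n(\g_J\otimes\m/\m^2)\otimes V_J$. That space has $\g_J^{\otimes n}\otimes V_J$ as a summand when $\dim\m/\m^2\geq n$. In both cases $\Ext^n(E^J,Y)\neq0$. So $E^J$ has homology in some degree $\leq n$, and $\delta_A\geq|J|-n$.
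\end{proof}

The only dominant weight $\mu\leq0$ is $0$. Part 1 for $\lambda=0$ therefore gives:

\begin{corollary}\label{c:triv}
Each weight of $H_i(\n_A;\K)$ involves at most $i$ simple roots.
\end{corollary}

\section{The cohomology of finite unipotent groups}\label{s:finite}

Let $k=\F_q$ with $q=p^f$. We prove a substitute for \eqref{eq:pickel}, in which $\C[\epsilon]$ plays the part of $k\otimes_\Q k$. The comparison map is built in \S\ref{ss:Phi} from Witt vectors, and it is shown to be an isomorphism in \S\ref{ss:iso}.

\subsection{The comparison map}\label{ss:Phi}

Let $\bN'$ be the product of $f$ copies of the algebraic group $\bN$ over $k$, indexed by the automorphisms $\sigma$ of $k$. Embed $N$ in $\bN'(k)$ by $x\mapsto(\sigma x)_\sigma$. The Lie algebra of $\bN'$ is $\n'=\n(k)\otimes_{\F_p}k$. The torus $\mathbf T$ acts diagonally on $\bN'$, compatibly with the action of $T_0$ on $N$. We let $\bN'$ act on $V$ through the factor $\sigma=1$.

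Let $h$ be the largest height of a root, and put $m=\hgt(\lambda-w_0\lambda)+rh$. Call a weight \emph{low} if it is a sum of at most $m$ simple roots. Let $\mathcal C$ be the category of finite dimensional rational $\mathbf T\bN'$-modules all of whose weights are low. Take $p_0>m+1$, and so large that $T_0$ separates the sums of at most $2m$ simple roots. By \eqref{eq:wts}, the low part of $H^i(N;Y)$ is then defined for $Y\in\mathcal C$ and $i\leq r$.

The Witt vectors of length two give an extension
\[
0\to\n(k)\to\bN(W_2(k))\to N\to1,
\]
and hence a $T_0$-invariant class $e\in H^2(N;\n')$. Restricting from $\bN'$ to $N$ and pairing with $e^b$ defines a map from rational cohomology,
\[
\Phi:\bigoplus_{a+2b=i}H^a(\bN';Y\otimes S^b\n'^*)_\low\longrightarrow H^i(N;Y)_\low .
\]
It is natural in $Y\in\mathcal C$ and commutes with connecting homomorphisms.

\subsection{The comparison theorem}\label{ss:iso}

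\begin{theorem}\label{t:compare}
The map $\Phi$ is an isomorphism for all $Y\in\mathcal C$ and $i\leq r$.
\end{theorem}

\begin{proof}
Let $\cO$ be the coordinate ring of $\bN'$. Its weights are sums of simple roots. Write $Y_0$ for $Y$ with the trivial action of $\bN'$. The comodule map embeds $Y$ in $Q=(Y_0\otimes\cO)_\low$, and this is an object of $\mathcal C$ because $\bN'$ lowers weights. We first prove the theorem for $Q$.

\emph{The source.} Replacing $Q$ by $Y_0\otimes\cO$ does not change the cochains of low weight, and $\cO$ is an injective module. So the source of $\Phi$ vanishes for odd $i$. For $i=2b$ it is $H^0(\bN';Q\otimes S^b\n'^*)_\low$, which has the same dimension as $(Y_0\otimes S^b\n'^*)_\low$.

\emph{The target is no larger.} The group $N$ has exponent $p$, and its lower central series is the filtration by height. By Quillen's theorem \cite{Qu} (compare \cite{LN}), the graded ring of $kN$ for the powers of its augmentation ideal is the restricted enveloping algebra $u(\n')$. Filter $Q$ by height; the associated graded module is $Q$ with its action of $\n'$. The induced filtration of the bar complex shows that $H^i(N;Q)$ is a subquotient of $H^i(u(\n');Q)$ as a $T_0$-module. By the Friedlander--Parshall spectral sequence \cite[I.9.20]{Ja}, this is in turn a subquotient of
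\[
\bigoplus_{a+2b=i}H^a(\n';Q)\otimes S^b\n'^* .
\]
We have omitted a Frobenius twist, which $T_0$ does not see. In low weights we may again replace $Q$ by $Y_0\otimes\cO$. Now $H^*(\n';\cO)$ is the de Rham cohomology of the affine space $\bN'$. Contraction with the Euler vector field of the height grading shows that it vanishes in heights $1,\dots,p-1$. So in low weights only the constants remain, and the target of $\Phi$ has dimension at most that of the source.

\emph{The map is injective.} Let $\xi\neq0$ lie in the source, with $i=2b>0$. It is a homogeneous polynomial map $\n'\to Q$ of degree $b<p$. As $\n(k)$ is an $\F_p$-form of $\n'$, there is $x\in\n(k)$ with $\xi(x)\neq0$. Let $g=\exp x$, an element of order $p$. If $\tilde x$ lifts $x$ to $W_2(k)$, then $(\exp\tilde x)^p=\exp(p\tilde x)$, which is the element $x$ of the kernel $\n(k)$. So $e$ restricts on $\langle g\rangle$ to $x\cdot c$, where $c$ is a generator of $H^2(\langle g\rangle;\F_p)$. Hence $\Phi(\xi)$ restricts to $\xi(x)\cdot c^b$. The norm $(g-1)^{p-1}$ is zero on $Q$ because $p-1>m$. Thus $H^{2b}(\langle g\rangle;Q)=Q^g$, and $\Phi(\xi)\neq0$. For $i=0$ the map $\Phi$ is an inclusion.

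This proves the theorem for $Q$. For general $Y$, use induction on $i$ and the long exact sequences of $0\to Y\to Q\to Q/Y\to0$. The four lemma shows first that $\Phi$ is injective in degree $i$ for every $Y$. Applying this to $Q/Y$, it then shows that $\Phi$ is surjective.
\end{proof}

\begin{corollary}\label{c:compare}
Let $A=\C[\epsilon]$. In degrees at most $r$, the cohomology $H^*(N;V^*)$ has the same weight multiplicities as
\begin{equation}\label{eq:kunneth}
H^*(\n_A;V^*)\otimes H^*(\n_A;\C)^{\otimes(f-1)} .
\end{equation}
Consequently $\delta(k)=\dsym$, and the maximum defining $\delta(k)$ is attained at a dominant weight.
\end{corollary}

\begin{proof}
Let $Y$ be $V^*$ with its weights shifted by $\lambda$. After this shift, all weights in degrees $\leq r$ on both sides are low. Apply Theorem \ref{t:compare} and the K\"unneth formula. The factors that appear are low parts of $H^a(\bN;Y\otimes S^b\n^*)$ and $H^a(\bN;S^b\n^*)$ with $a+2b\leq r$. They are computed by finitely many integer matrices, which do not depend on $k$. For large $p$ these matrices have the same ranks as over $\C$. Over $\C$, the rational cohomology of a unipotent group is the cohomology of its Lie algebra. Now \eqref{eq:super} gives \eqref{eq:kunneth}.

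By Corollary \ref{c:triv}, each of the last $f-1$ factors adds no more to the size of the support than it adds to the degree. So $\delta(k)=\delta_A$, and the rest follows from Theorem \ref{t:lie}.
\end{proof}

\section{The homology of the fixed point sheaf}\label{s:main}

We prove the Main Theorem in \S\ref{ss:degree}. In \S\ref{ss:group} we identify the first non-vanishing group over finite fields, under an assumption on the Levi subalgebras.

\subsection{The first non-vanishing degree}\label{ss:degree}

\begin{theorem}\label{t:main}
Let $k$ have characteristic zero, or be finite with $p\geq p_0$. Then the least $i$ with $\rH_i(\Delta;F_V)\neq0$ is $r-1-\delta(k)$.
\end{theorem}

\begin{proof}
Put $\delta=\delta(k)$ and $d=r-\delta$. By Corollary \ref{c:vanish}, $C$ has no homology below degree $d$. So $H_d(N;C)=H_d(C)_N$, and it is enough to show that this is non-zero.

There is a dominant weight $\mu$, with support $J$ say, that occurs in $H_{|J|-\delta}(N;V)$. In characteristic zero this is \eqref{eq:pickel} with Theorem \ref{t:lie}(1), and for finite fields it is Corollary \ref{c:compare}. By Lemma \ref{l:support} and Corollary \ref{c:vanish}, $\mu$ occurs in the $N_J$-coinvariants of $H_{|J|-\delta}(D^J)$, and $D^J$ has no lower homology.

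Let $w$ be the longest of the shortest coset representatives for $W/W_J$, and let $\ell=\ell(w)$. Then $J_w=J$, so the weight $w\mu$ occurs in $H_d(N;C(w))$. Corollary \ref{c:vanish} gives $H_{d-1}(N;C^{\leq\ell-1})=0$. Hence $w\mu$ occurs in $H_d(N;C^{\leq\ell})$.

It remains to show that $w\mu$ does not occur in $H_{d+1}(N;C/C^{\leq\ell})$. Suppose that it occurs, in degree at most $r+1$, in
\[
H_*(N;C(y,K))=H_*(N\cap{}^yP_K;yV_K).
\]
By \eqref{eq:wts}, $y^{-1}w\mu$ is a weight of $V_K$ plus roots of $P_K$. For $j\notin K$, the coefficient of $\alpha_j$ in $\lambda-y^{-1}w\mu$ is therefore at most $0$. But $y^{-1}w\mu\leq\mu$ as $\mu$ is dominant, so this coefficient is positive for $j\in J$. Hence $J\subseteq K\subseteq J_y$. Thus $y$ is the shortest element of $yW_J$, and $\ell(y)\leq\ell$. So no summand of $C/C^{\leq\ell}$ contributes the weight $w\mu$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
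Part 3 follows from Theorem \ref{t:main} and Corollary \ref{c:compare}. In characteristic zero, \eqref{eq:pickel} gives $\delta(k)=\delta_A$ with $A=k\otimes_\Q k$. Here $\m/\m^2=\Omega_{k/\Q}$ has dimension equal to the transcendence degree. So part 2 follows from Theorem \ref{t:lie}(3).

Let $k$ be algebraic over $\Q$. After extending scalars to $\bar k$, the algebra $A$ is a direct limit of finite products of copies of $\bar k$, each augmented by projection to one factor. By Kostant's theorem \cite{Ko}, the weights of $H_i(\n;V)$ are the $w(\lambda+\rho)-\rho$ with $\ell(w)=i$, where $\rho$ is half the sum of the positive roots. The support of such a weight consists of letters of a reduced word for $w$, so it has at most $i$ elements. The same holds with trivial coefficients. The K\"unneth formula now gives $\delta_A=0$.
\end{proof}

\subsection{The first non-vanishing group}\label{ss:group}

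\begin{theorem}\label{t:group}
Let $k$ be finite with $p\geq p_0$, and let $2\leq2b<r$. Suppose that $S^c\g_J\otimes V_J$ has no deep constituent whenever $c<b$ and $2c<|J|$. Then $\rH_i(\Delta;F_V)=0$ for $i<2b-1$, and $\rH_{2b-1}(\Delta;F_V)$ is isomorphic, as a $G$-module, to the sum $M$ of the deep constituents of $S^b\g\otimes V$.
\end{theorem}

\begin{proof}
Let $A=\C[\epsilon]$, and let $\phi:S^b\g\otimes V\to M$ be the projection. Both $M$ and $\phi$ are defined over $\Q$, and we use the same letters for their reductions modulo a large prime.

\emph{Vanishing.} We have $H_i(E^J)=0$ for $i<\min(2b,|J|)$. Indeed, a counterexample with $i$ least would be an initial pair, and Lemmas \ref{l:int} and \ref{l:ext} would contradict the hypothesis. Therefore
\begin{equation}\label{eq:small}
|s(\nu)|\leq i\quad\text{for every weight $\nu$ of $H_i(\n_A;V)$ with }i<2b .
\end{equation}
By Corollaries \ref{c:triv} and \ref{c:compare}, the same is true of $H_i(N;V)$. Lemma \ref{l:support} and Nakayama's lemma give $H_i(D^J)=0$ for $i<\min(2b,|J|)$. By Lemma \ref{l:bruhat}, $C/D$ has no homology in degrees $\leq2b$. So $C$ has none below degree $2b$, and $H_{2b}(D)\to H_{2b}(C)$ is onto.

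\emph{The Lie algebra side.} The pair $(I,2b)$ is initial for $E$. By Lemmas \ref{l:int} and \ref{l:ext}, the cocycle $\phi$ extends to a morphism $E\to M[2b]$ in the derived category, and this induces an isomorphism $H_{2b}(E)\cong M$. Its fibre has homology only above degree $2b$. So the map
\begin{equation}\label{eq:phi}
H^a(\n_A;M^*)\longrightarrow H_{2b+a}(\n_A;E)^*\subseteq H^{2b+a}(\n_A;V^*)
\end{equation}
is bijective for $a=0$ and injective for $a=1$. In terms of \eqref{eq:super}, it is induced by the map of coefficients $\phi^*:M^*\to V^*\otimes S^b\n^*$.

\emph{The group side.} Let $e_G\in H^2(G;\g)$ be the class of the extension of $G$ given by its points over $W_2(k)$. Put $\eta=\phi(e_G^b)\in\Ext_G^{2b}(V,M)$. For $K\neq I$ and $i\leq r$ we have $\Ext^i_{P_K}(V_K,M)=0$. To see this, restrict to the Sylow subgroup $U$. The group embeds in $H^i(U;V_K^*\otimes M)^{T_0}$, which vanishes by \eqref{eq:wts} because all weights of $M$ are full. So $\eta$ extends to a morphism $C\to M[2b]$. We obtain maps
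\[
\psi:H_{2b}(D)\twoheadrightarrow H_{2b}(C)\to M,
\]
of which the second is $G$-equivariant. It suffices to show that $\psi$ is bijective.

On rational classes in $H^a(N;M^*)$, multiplication by $\eta$ is $\Phi\circ\phi^*$, by the definition of $\Phi$. For $a\leq1$ all classes are rational, by Theorem \ref{t:compare}. As in the proof of Corollary \ref{c:compare}, for large $p$ this map has the same rank as the tensor product of \eqref{eq:phi} with the identity on the last $f-1$ factors of \eqref{eq:kunneth}. By \eqref{eq:small} and Corollary \ref{c:triv}, and since $2b<r$, the full weights in degree $2b$ come from the first factor alone. Dualising, we find that
\[
H_{2b+a}(N;D)\to H_a(N;M)
\]
is bijective for $a=0$ and surjective for $a=1$.

This map factors through $H_a(N;H_{2b}(D))$. So $\psi$ is bijective on $H_0(N;-)$ and surjective on $H_1(N;-)$. The first property makes $\psi$ surjective. Together they show that $\ker\psi$ has no coinvariants, so $\ker\psi=0$.
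\end{proof}

\section{Applications}\label{s:app}

\subsection{Special linear groups}

\begin{proof}[Proof of the Main Application]
We must show that $\dsym=\max(0,v-u-1)$. Write weights as weakly decreasing sequences. If $u<v$, take $J=\{u,\dots,v\}$. By Pieri's rule, $\g_J\otimes V_J$ has the constituent obtained by lowering the first entry by one and raising the last entry by one. It is deep, so $\dsym\geq v-u-1$.

For the upper bound, first let $J=\{s,\dots,t\}$ be connected. If there is a deep dominant weight, then $\lambda$ is non-zero on $J$. Let $u'\leq v'$ be the first and last $j\in J$ with $\lambda_j\neq0$. The sequence of $V_J$ begins with $a=u'-s+1$ equal entries and ends with $a'=t-v'+1$ equal entries. A deep dominant weight has a smaller first entry and a larger last entry. So all of the first $a$ entries have decreased, and all of the last $a'$ have increased. A root lowers one entry and raises one entry. A deep constituent of $\g_J^{\otimes b}\otimes V_J$ therefore requires $b\geq\max(a,a')$. Since $|J|=a+a'+v'-u'-1$, we get $|J|-2b\leq v'-u'-1$. For a general non-empty $J$, add these inequalities over the components to get $|J|-2b\leq v-u-1$.
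\end{proof}

The same argument shows how much the answer depends on the field.

\begin{proposition}
For $G=SL_n(\C)$, the reduced homology of $F_V$ is concentrated in the top degree if and only if $V$ is an exterior or symmetric power of the natural module or of its dual.
\end{proposition}

\begin{proof}
If $u<v$, the constituent found above gives $\dten\geq v-u$. If $\lambda=c\,\omega_u$ with $c\geq2$ and $1<u<n-1$, take $J=\{u-1,u,u+1\}$. Two applications of Pieri's rule lead from $(c,c,0,0)$ to the deep weight $(c-1,c-1,1,1)$, so $\dten\geq1$. For an exterior power there is no dominant $\mu<\lambda$. For a symmetric power we have $b\geq\max(a,a')=|J|$. In these two cases $\dten=0$.
\end{proof}

\subsection{Other types}

For $b=1$ the hypothesis of Theorem \ref{t:group} always holds. The multiplicity of $V(\lambda+\nu)$ in $\g\otimes V$ is the dimension of the subspace of $\g_\nu$ killed by all the $e_j^{\lambda_j+1}$ \cite{PRV}. This proves the Corollary of the Introduction. For example, let $\g$ be simple of rank at least $3$, and let $k$ be finite of large characteristic. Then $H_1(\Delta;F_V)$ is non-zero for the adjoint module, and for every regular $\lambda$ with all $\lambda_j\geq2$.

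The homology may also begin later. Let $G=Sp_{2r}(\F_q)$ with $r\geq5$ and $p\geq p_0$, and let $\lambda=\omega_2$. The only dominant weight below $\lambda$ is $0$, and it is full. The module $V$ does not occur in $\g$, and occurs once in $S^2\g$. Theorem \ref{t:group} with $b=2$ gives
\[
H_0(\Delta;F_V)=V,\qquad H_1(\Delta;F_V)=H_2(\Delta;F_V)=0,\qquad H_3(\Delta;F_V)=\F_q .
\]

If $\lambda$ is minuscule, there is no dominant weight below it. As the defect is attained at a dominant weight, it is zero. So Lusztig's theorem holds for minuscule weights over every field of characteristic zero, and over every finite field of large characteristic. This includes the spin modules and the modules of dimensions $27$ and $56$ for $E_6$ and $E_7$. Whenever $\dsym=0$ and $k=\F_q$ with $p\geq p_0$, the Euler characteristic of $C$ gives the size of the analogue of Lusztig's discrete series module:
\[
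\dim\rH_{r-1}(\Delta;F_V)=\sum_{K\subseteq I}(-1)^{|K|}\,[G:P_K]\,\dim V_K .
\]

\subsection{The role of the field}

The three parts of the Main Theorem have a common shape. Let $\mathbb L$ be the cotangent complex of $k$ over $\mathbb Z$. It is zero for a number field, it is $\Omega_{k/\Q}$ in characteristic zero, and it is $k$ in degree $1$ for a finite field. In each part, $\delta$ is the largest value of $|J|-c$ for which the chains of degree $c$ on the abelian Lie algebra $\g_J\otimes\mathbb L$, tensored with $V_J$, have a deep constituent. The derivations found by Smith and V\"olklein in $H_0$, and the Witt vectors that appear here in $H_1$, are the first two instances. We have not decided whether this description also holds in transcendence degrees strictly between $0$ and $r$, or for infinite fields of large characteristic.

\end{document}
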